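\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Weightings from singular Lie filtrations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loizides and Meinrenken that a singular Lie
filtration induces a weighting along any clean submanifold. The main step is a shift
of the weights which makes the leading parts of all vector fields commute.
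\end{abstract}
\maketitle

\section{Introduction}

A singular Lie filtration on a manifold $M$ is a chain of locally finitely generated
modules of vector fields
\[ \X_M=\cH_{-r}\supset\cdots\supset\cH_{-1},\qquad [\cH_{-j},\cH_{-k}]\subset\cH_{-j-k}. \]
Filtered manifolds and sub-Riemannian structures are the standard examples. If
differentiation along $\cH_{-j}$ is counted $j$ times, every function has an order of
vanishing along a given submanifold $N$. One would like to read off this order from the
Taylor series, by giving weights to suitable coordinates. An order of vanishing with this
property is called a \emph{weighting} \cite{loi:wei}, or a \emph{quasi-homogeneous
structure} \cite{mel:cor}. Loizides and Meinrenken \cite[Theorem 4.1]{loi:lie} showed that
a constant rank condition on $N$ is sufficient (see Theorem \ref{th:main} for the full
statement):
\bigskip

\noindent{\bf Theorem.} A singular Lie filtration $\cH_\bullet$ induces a canonical
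weighting along every $\cH_\bullet$-clean submanifold $N\subset M$. For this weighting,
the sections of $\cH_{-j}$ have filtration degree $-j$.
\bigskip

When $N$ is a point, this is the existence of \emph{privileged coordinates}; see
Bella\"iche \cite{bel:tan} and Choi-Ponge \cite{choi:priv}. For filtrations by
subbundles it is due to Haj-Higson \cite{hig:eul}, and Loizides \cite{loi:gro} has
recently treated the units of a Lie groupoid with filtered Lie algebroid. The accounts
\cite{hud:mul,me:int} quote the general case from \cite{loi:lie}. The proof given there
has two parts. The first is a rearrangement lemma of Poincar\'e-Birkhoff-Witt type for
products of vector fields. The second corrects an initial chart by polynomials, one weight
at a time, with coefficients found from a recursion in \cite{loi:wei}.

The proof below needs neither part. We take the chart obtained by flowing out of $N$ along
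the vector fields of an adapted frame, and never modify it. If some $X\in\cH_{-j}$ has
degree less than $-j$ in this chart, we add a constant $\mu>0$ to all normal weights, just
large enough that the bound $-j-\mu$ holds for all $X$ and $j$. The bracket of two leading
parts then falls short of this bound by $\mu$, so it is zero. But commuting vector fields
are straightened by their own flow coordinates. Hence all leading parts are independent of
the normal variables, and this contradicts the choice of $\mu$.

The chart is classical. For a point, it is the system of \emph{canonical coordinates of
the second kind}, known to be privileged by the work of Bianchini-Stefani \cite{bia:gra}
and Hermes \cite{her:nil}; Ghezzi-Jean \cite{ghe:hau} use it at the points of a
submanifold. The proof of this fact in \cite[Appendix B]{jea:con} expands the flows in
iterated brackets and inverts the resulting matrix, while the one in \cite{choi:priv}
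starts from privileged coordinates constructed beforehand. Our choice of $\mu$ is the usual
choice of an extremal slope in a Newton polygon, and H\"ormander-Melin \cite{hor:fre}
already used the ordinary and the weighted order together in their study of free systems.
What we have not found in the literature is the reduction to commuting vector fields by a
shift of the weights. Apart from the existence of flows, the inverse function theorem and
Taylor's formula, no outside result is used.

\section{Weightings}

Throughout, $N\subset M$ is a closed submanifold of codimension $q\ge1$, with vanishing
ideal $\I$ and normal bundle $\nu(M,N)=TM|_N/TN$.

\subsection{Definitions}\label{subsec:def}
Consider coordinates $y_1,\ldots,y_p,x_1,\ldots,x_q$ on an open set $U$, with
$N\cap U=\{x=0\}$. Give weight $0$ to the $y$'s and an integer weight $w_a$, with
$1\le w_a\le r$, to $x_a$. We write $\p_a=\p/\p x_a$, and use multi-index notation
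$x^s$, $\p^s$, $|s|=\sum_a s_a$, $s\cdot w=\sum_a s_aw_a$ for the $x$-variables only. Let
$\J_i$ be the sheaf of ideals on $U$ generated by the $x^s$ with $s\cdot w\ge i$. For
$i\ge1$, Taylor's formula in $x$, with remainder in $\I^i\subset\J_i$, gives
\begin{equation}\label{eq:taylor}
f\in\J_i\quad\Longleftrightarrow\quad (\p^sf)|_N=0\ \text{ whenever } s\cdot w<i.
\end{equation}

\begin{definition}
A filtration $C^\infty_M=C^\infty_{M,(0)}\supset C^\infty_{M,(1)}\supset\cdots$, trivial
over $M\setminus N$, is a \emph{weighting of order $r$ along $N$} if $N$ is covered by
charts as above, all with the same weights, in which $C^\infty_{M,(i)}|_U=\J_i$ for all $i$.
\end{definition}

Such charts are called \emph{weighted}. Their transition maps preserve the ideals $\J_i$,
so this agrees with the definition by atlases in \cite{loi:lie}. A vector field has
\emph{filtration degree $-j$} if it maps $C^\infty_{M,(i)}$ into $C^\infty_{M,(i-j)}$ for
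all $i\ge j$. A weighting also filters $\nu(M,N)$: the subbundle in degree $-j$ is the
common kernel of the differentials of the functions in $C^\infty_{M,(j+1)}$. In a weighted
chart it is spanned by the $\p_a$ with $w_a\le j$.

\subsection{Shifted degrees}
In any chart as in Section \ref{subsec:def}, a vector field has a formal Taylor series in
$x$ along $N$. Its \emph{terms} are the nonzero summands $c(y)\,x^s\p_a$ and
$c(y)\,x^s\,\p/\p y_l$; those of the second type are called \emph{tangential}. Given a real
number $\mu\ge0$, define the \emph{$\mu$-degree} by assigning $w_a+\mu$ to $x_a$,
$-w_a-\mu$ to $\p_a$, and $0$ to $\p/\p y_l$ and to functions of $y$. Tangential terms have
$\mu$-degree at least $0$, and
\begin{equation}\label{eq:degree}
\deg_\mu\big(c(y)\,x^s\p_a\big)=s\cdot w-w_a+(|s|-1)\mu .
\end{equation}
Each degree contains only finitely many terms. The Taylor series of a bracket is computed
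term by term, and $\mu$-degrees add under brackets.

\section{Weightings from singular Lie filtrations}

\subsection{The filtration on functions}
A \emph{singular Lie filtration of order $r$} is a sequence
$\X_M=\cH_{-r}\supset\cdots\supset\cH_{-1}$ of locally finitely generated sheaves of
$C^\infty_M$-modules with $[\cH_{-j},\cH_{-k}]\subset\cH_{-j-k}$, where $\cH_{-j}=\X_M$ for
$j>r$. For $m\in N$, let
\[ F_{-j}|_m=(T_mN+\cH_{-j}|_m)/T_mN\ \subset\ \nu(M,N)|_m, \]
where $\cH_{-j}|_m$ is the space of values at $m$ of local sections. The submanifold $N$ is
\emph{$\cH_\bullet$-clean} if, for each $j$, the dimension of $F_{-j}|_m$ is independent of
$m$.

Following \cite{loi:lie}, let $C^\infty(U)_{(i)}$ consist of all $f\in C^\infty(U)$ such that
\begin{equation}\label{eq:filtration}
(X_1\cdots X_k f)|_N=0\quad\text{ for } k\ge0,\ \ X_\nu\in\cH_{-j_\nu}(U),\ \
j_1+\cdots+j_k<i.
\end{equation}
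In inductive form: for $i\ge 1$, a function $f$ lies in $C^\infty(U)_{(i)}$ if and only if
it vanishes on $N$ and $\cH_{-j}(U)f\subset C^\infty(U)_{(i-j)}$ for $0<j<i$. Multiplying
the $X_\nu$ by cut-off functions shows that \eqref{eq:filtration} is a local condition. It
therefore defines a filtration of $C^\infty_M$ by sheaves $C^\infty_{M,(i)}$, which is
trivial over $M\setminus N$ and involves no choices.

\begin{theorem}[Loizides-Meinrenken]\label{th:main}
Suppose $\cH_\bullet$ is a singular Lie filtration of order $r$ on $M$, and $N$ is
$\cH_\bullet$-clean. Then \eqref{eq:filtration} defines a weighting of order $r$ along $N$.
It induces the filtration of $\nu(M,N)$ by the $F_{-j}$, and the sections of $\cH_{-j}$
have filtration degree $-j$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}
Fix $m\in N$. Choose vector fields $V_a\in\cH_{-w_a}$ near $m$, for $a=1,\ldots,q$ and
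$1\le w_1\le\cdots\le w_q\le r$, so that for each $j$ those with $w_a\le j$ represent a
basis of $F_{-j}|_m$. By cleanness, they represent a basis of $F_{-j}$ at all nearby points
of $N$, and the weights do not depend on $m$. Let $\Phi^a_t$ be the flow of $V_a$. The map
\begin{equation}\label{eq:chart}
(y,x)\mapsto \Phi^1_{x_1}\circ\cdots\circ\Phi^q_{x_q}(y),\qquad y\in N,\ x\in\R^q,
\end{equation}
has invertible differential at $(m,0)$. Together with coordinates on $N$, it gives a chart
on a neighborhood $U$ of $m$ with $N\cap U=\{x=0\}$. By construction,
\begin{equation}\label{eq:flag}
V_a=\p_a\quad\text{ at all points where } x_1=\cdots=x_{a-1}=0.
\end{equation}
In particular, $F_{-j}$ is spanned over $N\cap U$ by the $\p_a$ with $w_a\le j$.
Differentiating $f$ composed with \eqref{eq:chart} at $x_1=0$, then at $x_2=0$, and so on,
we also get
\begin{equation}\label{eq:derivatives}
(\p^sf)|_N=(V_q^{s_q}\cdots V_1^{s_1}f)|_N .
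\end{equation}

\begin{lemma}\label{lem:key}
In the chart \eqref{eq:chart}, every term of every local section of $\cH_{-j}$ has
$0$-degree at least $-j$.
\end{lemma}

\begin{proof}
Call a term of $X\in\cH_{-j}$ \emph{bad} if its $0$-degree is less than $-j$. Tangential
terms are not bad. Neither are terms $c(y)\p_a$, since $X|_N$ represents a section of
$F_{-j}$, which forces $w_a\le j$. So a bad term has the form $c(y)\,x^s\p_a$ with $s\ne0$
and $w_a-j-s\cdot w>0$. Suppose that bad terms exist, and put
\[ \mu=\max\ \frac{w_a-j-s\cdot w}{|s|}\ >\ 0, \]
the maximum over all $j$, all local sections $X\in\cH_{-j}$, and all bad terms of $X$. It
is attained, because numerator and denominator are integers between $1$ and $r$. By
\eqref{eq:degree},
\begin{equation}\label{eq:bound}
\text{all terms of any $X\in\cH_{-j}$ have $\mu$-degree at least $-j-\mu$,}
\end{equation}
with equality for some bad term. For $X\in\cH_{-j}$, let $\wh X$ be the sum of its terms of
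$\mu$-degree exactly $-j-\mu$. (For $X=V_a$ we take $j=w_a$.)

\emph{The vector fields $\wh X$ commute.} Indeed, for $X\in\cH_{-j}$ and $Y\in\cH_{-k}$,
the bracket $[\wh X,\wh Y]$ is the part of $[X,Y]$ of $\mu$-degree $-j-k-2\mu$. This is
zero, by \eqref{eq:bound} applied to $[X,Y]\in\cH_{-j-k}$.

\emph{We have $\wh V_a=\p_a$ for all $a$.} By \eqref{eq:flag}, each term of $V_a-\p_a$ is
divisible by one of $x_1,\ldots,x_{a-1}$. Since $\deg_\mu\p_a=-w_a-\mu$, the same holds for
$\wh V_a-\p_a$. By induction on $a$, the vector field $\wh V_a$ commutes with
$\wh V_1=\p_1,\ldots,\wh V_{a-1}=\p_{a-1}$, so it does not depend on $x_1,\ldots,x_{a-1}$.
Hence $\wh V_a=\p_a$.

Thus every $\wh X$ commutes with $\p_1,\ldots,\p_q$, and so does not depend on $x$. But one
of the $\wh X$ contains a bad term, and bad terms have $s\neq0$. This is a contradiction.
\end{proof}

It remains to compare the two filtrations over $U$. By Lemma \ref{lem:key} and
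\eqref{eq:taylor}, sections of $\cH_{-j}$ map $\J_i$ into $\J_{i-j}$. So if $f\in\J_i$,
the functions $X_1\cdots X_kf$ in \eqref{eq:filtration} lie in $\J_1=\I$, and
$f\in C^\infty_{M,(i)}$. Conversely, if $f\in C^\infty_{M,(i)}$, then the right side of
\eqref{eq:derivatives} vanishes for $s\cdot w<i$, and $f\in\J_i$ by \eqref{eq:taylor}.

Hence $C^\infty_{M,(i)}|_U=\J_i$ for all $i$. That is, \eqref{eq:filtration} is a weighting
with \eqref{eq:chart} as a weighted chart, and the sections of $\cH_{-j}$ have filtration
degree $-j$. The induced subbundle of $\nu(M,N)$ in degree $-j$ is spanned by the $\p_a$
with $w_a\le j$, so it equals $F_{-j}$. \qed

\begin{remark}
We did not use that the $\cH_{-j}$ are locally finitely generated. The argument is local,
so it covers immersed submanifolds as well. It also applies in the analytic and holomorphic
categories, if \eqref{eq:filtration} is imposed for all local sections $X_\nu$.
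\end{remark}

\subsection{An example}
The following filtration of order $4$ is taken from \cite[Section 4.3]{loi:lie}. On $\R^3$,
with coordinates $u,v,z$ and $N=\{0\}$, put
\[ V_1=\p_u+(2u+v)\p_z,\qquad V_2=\p_v+(u+u^2)\p_z,\qquad V_3=\p_z. \]
Let $\cH_{-1},\cH_{-2},\cH_{-3}$ be generated by the first one, two and three of
$V_1,V_2,[V_1,V_2]=2u\p_z$. The weights are $1,2,4$. The map \eqref{eq:chart} sends $x$ to
$(x_1,\,x_2,\,x_3+x_1^2+x_1x_2)$, which gives the weighted coordinates
\[ x_1=u,\qquad x_2=v,\qquad x_3=z-u^2-uv \]
found in \cite{loi:lie} by solving for the correction terms.

The original chart $u,v,z$ does have bad terms, and shows where \eqref{eq:flag} enters.
There $\mu=2$, attained by the term $2u\p_z$ of $V_1$, and the leading parts of
$V_1,V_2,V_3$ are $\p_u+2u\p_z$, $\p_v$, $\p_z$. They commute, as they must. No
contradiction arises, because this chart does not straighten them.

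\end{document}
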